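\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{Fractional vertex arboricity is at most\\ fractional edge arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The fractional vertex arboricity $a_f(G)$ is the least total weight of a family of induced forests covering every vertex of $G$ with weight at least $1$. The fractional edge arboricity $\gamma(G)$ is defined in the same way for forests covering the edges. It equals the maximum of $|E(H)|/(|V(H)|-1)$ over the subgraphs $H$ of $G$.

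We prove that $a_f(G)\le\gamma(G)$ for every graph with an edge. More strongly, if a random spanning forest contains each edge $e$ with probability $p(e)$, then some random induced forest contains each vertex $v$ with probability $\min_{e\ni v}p(e)$. Cycles and complete graphs attain equality.

It follows that planar graphs of girth at least $g$ satisfy $a_f(G)<\frac{g}{g-2}$. For $g=5$ this replaces the bound $2-\frac1{324}$ of Bonamy, Kardo\v{s}, Kelly and Postle by $\frac53$. The theorem also shows that the standard strong relaxation of the feedback vertex set problem has integrality gap exactly $2-\frac2\Delta$ on graphs of maximum degree $\Delta\ge2$.
\end{abstract}

\section{Introduction}

A graph can be split into forests in two ways, along its edges or along its vertices, and the two problems have had very different histories. For edges, Nash-Williams \cite{NW64} showed that density is the only obstruction, and the problem became a part of matroid theory. For vertices, the planar case already contains Tait's approach to the four-color theorem. Indeed, a plane triangulation splits into two induced forests exactly when its dual is Hamiltonian \cite{Stein71}, and Tutte \cite{Tutte46} showed that this can fail.

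The fractional version of the vertex problem has so far been studied mainly through discharging and through explicit gadgets. In this work we show that it is controlled, in every graph, by the fractional version of the edge problem. We first recall the two notions.

All graphs are finite and have no loops. Parallel edges are allowed unless the graph is said to be simple, and two parallel edges form a cycle. Planar graphs are always simple. For $S\subseteq V(G)$, we write $E(S)$ for the set of edges with both ends in $S$, and $d_S(v)$ for the degree of $v$ in $G[S]$.

\subsection{Vertex arboricity}

A set of vertices is \emph{acyclic} if it induces a forest. The \emph{fractional vertex arboricity} $a_f(G)$ is the minimum of $\frac pq$ over all lists of $p$ acyclic sets that cover each vertex at least $q$ times. Equivalently, $1/a_f(G)$ is the largest $\rho$ for which some random acyclic set contains each vertex with probability at least $\rho$. By linear programming duality, it is also the largest $\rho$ such that, for every nonnegative weighting of the vertices, some acyclic set carries at least a $\rho$ fraction of the weight.

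Bonamy, Kardo\v{s}, Kelly and Postle \cite{BKKP20} began the systematic study of this parameter for planar graphs. Borodin's acyclic $5$-color theorem \cite{Borodin79} gives $a_f(G)\le\frac52$. They conjectured the bound $2$, which would have implied the conjecture of Albertson and Berman \cite{AB79} that a planar graph has an acyclic set on half of its vertices. Naserasr, Pham, Pujol and Zhou \cite{NPPZ25} disproved the fractional conjecture with a planar graph satisfying $a_f(G)=2+\frac2{25}$. The Albertson--Berman conjecture has since been disproved as well \cite{CGJ26,Jung26,Makarov26}.

Upper bounds have been harder to obtain. The main theorem of \cite{BKKP20} is that $a_f(G)\le2-\frac1{324}$ for planar graphs of girth at least $5$. Much more is known when all vertices have the same weight. For instance, Chen, Li and Wang \cite{CLW26} proved that a planar graph of girth at least $g$ can be made acyclic by deleting at most $|E(G)|/g$ vertices. Such results do not bound $a_f$, and Section~\ref{sec:examples} shows that for large girth the weighted and unweighted problems have different answers.

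\subsection{Edge arboricity}

For a graph with at least one edge, let
\[
\gamma(G)=\max\left\{\frac{|E(S)|}{|S|-1}\ :\ S\subseteq V(G),\ |S|\ge2\right\}.
\]
By Edmonds' description of the forest polytope \cite{Edmonds71}, $1/\gamma(G)$ is the largest $\rho$ for which some random spanning forest contains each edge with probability at least $\rho$. Thus $\gamma(G)$ is the \emph{fractional edge arboricity}. By \cite{NW64}, the edges can be partitioned into $\lceil\gamma(G)\rceil$ forests. Burr \cite{Burr86} observed that the vertices can be partitioned into the same number of acyclic sets. We prove that the ceiling disappears in the fractional setting:
\[
a_f(G)\le\gamma(G).
\]
This is Theorem~\ref{thm:uniform}. It follows from our main result, Theorem~\ref{thm:main}, in which each vertex $v$ asks for its own probability $z(v)$. These demands can all be met by a random acyclic set whenever the numbers $\frac12(z(u)+z(v))$, for $uv\in E(G)$, form a point of the forest polytope.

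The closest result of this kind concerns signed graphs. There acyclic sets are replaced by balanced sets, that is, sets inducing no negative cycle. This defines the fractional balanced chromatic number $\chi_{fb}(G,\sigma)$, which is at most $a_f(G)$; see \cite{NPPZ25}. Naserasr \cite{Naserasr26}, building on work of Jafari and of Alon, Buci\'c and Davies, proved that signed planar graphs of negative girth at least $g$ have circular chromatic number less than $\frac{2g}{g-2}$. Hence they satisfy $\chi_{fb}<\frac g{g-2}$. The idea of using the edge probabilities of a random spanning tree as a budget comes from that work. The coloring found there depends on the signature, whereas an acyclic set must be balanced for all signatures at once, and our proof is of a different kind.

The proof uses the uncrossing and iterative rounding method of Jain \cite{Jain01}, as applied to the forest polytope by Goemans \cite{Goemans06}. Extreme points of other relaxations of the feedback vertex set problem are studied in \cite{CCFKW}. For fractional coloring with local demands we refer to Kelly and Postle \cite{KP24}. The new ingredient is the choice of the polytope, for which the rounding loses nothing.

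Section~\ref{sec:main} proves the main theorem. Sections~\ref{sec:planar} and~\ref{sec:degrees} apply it to planar graphs and to bounds in terms of degrees, and Section~\ref{sec:examples} gives examples. For arbitrary planar graphs the theorem gives only $a_f(G)<3$. We do not improve the bound $\frac52$ for that class, and its supremum, studied in \cite{NPPZ25}, remains undetermined.

\section{From spanning forests to induced forests}\label{sec:main}

A \emph{demand} on $G$ is a function $z:V(G)\to[0,1]$. It is \emph{realizable} if there is a random acyclic set $F$ with $\Pr(v\in F)=z(v)$ for every vertex $v$. The realizable demands form a convex set.

For any function $h:V(G)\to\mathbb R$, the \emph{load} of an edge $uv$ is $\frac12(h(u)+h(v))$, and the load of a set $S\subseteq V(G)$ is
\[
\ell_h(S)=\sum_{uv\in E(S)}\frac{h(u)+h(v)}2=\frac12\sum_{v\in S}d_S(v)\,h(v).
\]

\medskip
\noindent{\bf Admissible demands.} A demand $z$ is \emph{admissible} if $\ell_z(S)\le|S|-1$ for every nonempty $S\subseteq V(G)$. A nonempty set for which equality holds is \emph{tight}. In particular, every singleton is tight.

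\medskip
The admissible demands form a polytope, which we denote by $Q(G)$. We will show that, if $G$ has an edge, one of the following two reductions applies at each extreme point of $Q(G)$.

\begin{lemma}\label{lem:reduce}
Let $z$ be an admissible demand on $G$.
\begin{itemize}
\item[(i)] If $z(v)=0$, let $G'=G-v$ and let $z'$ be the restriction of $z$ to $G'$.
\item[(ii)] If $uv$ is an edge with $z(u)=z(v)=1$, let $G'$ be obtained by contracting $uv$ to a vertex $w$, keeping parallel edges. Let $z'(w)=1$, and let $z'$ agree with $z$ elsewhere.
\end{itemize}
In both cases $G'$ has no loop and $z'$ is admissible on $G'$. Moreover, if $z'$ is realizable, then so is $z$.
\end{lemma}

\begin{proof}
Case (i) is immediate. In case (ii), the inequality $\ell_z(\{u,v\})\le1$ shows that only one edge joins $u$ and $v$, so $G'$ has no loop. Every other edge keeps its load. A set avoiding $w$ therefore has the same load as before. If $w\in S$, put $\widehat S=(S\setminus\{w\})\cup\{u,v\}$. Then
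\[
\ell_{z'}(S)=\ell_z(\widehat S)-1\le|\widehat S|-2=|S|-1.
\]
Thus $z'$ is admissible.

A random acyclic set $F$ realizing $z'$ contains $w$ with probability $1$. Contracting the edge $uv$ in $G[\widehat F]$ gives the forest $G'[F]$, so $G[\widehat F]$ is a forest. Hence $\widehat F$ realizes $z$.
\end{proof}

Two sets \emph{overlap} if they intersect and neither contains the other. A family is \emph{laminar} if no two of its members overlap. The next lemma is the usual uncrossing argument \cite{Goemans06,Jain01}.

\begin{lemma}\label{lem:uncross}
Let $z$ be an admissible demand which is positive at every vertex, and let $\cL$ be an inclusion-maximal laminar family of tight sets. If $h:V(G)\to\mathbb R$ satisfies $\ell_h(S)=0$ for every $S\in\cL$, then $\ell_h(T)=0$ for every tight set $T$.
\end{lemma}

\begin{proof}
Let $S$ and $T$ be intersecting tight sets, and let $c$ be the total load under $z$ of the edges between $S\setminus T$ and $T\setminus S$. Then
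\[
|S|+|T|-2+c=\ell_z(S)+\ell_z(T)+c=\ell_z(S\cup T)+\ell_z(S\cap T)\le|S|+|T|-2.
\]
Hence $c=0$, and both $S\cup T$ and $S\cap T$ are tight. Since every edge has positive load, no edge joins $S\setminus T$ to $T\setminus S$. Consequently
\begin{equation}\label{eq:modular}
\ell_h(S)+\ell_h(T)=\ell_h(S\cup T)+\ell_h(S\cap T).
\end{equation}

Suppose that the lemma fails. Among the tight sets $T$ with $\ell_h(T)\ne0$, choose one that overlaps the fewest members of $\cL$. As $T\notin\cL$ and $\cL$ is maximal, $T$ overlaps some $S\in\cL$.

We check that a member $X$ of $\cL$ which overlaps $S\cap T$ or $S\cup T$ also overlaps $T$. There are three cases.
\begin{itemize}
\item If $X\subseteq S$, then $X$ must overlap $S\cap T$. So $X$ meets $T$ and $X\not\subseteq T$. Also $T\not\subseteq X$, because $T\not\subseteq S$.
\item If $X\supseteq S$, then $X$ must overlap $S\cup T$, so $T\not\subseteq X$. Also $X$ meets $T$ and $X\not\subseteq T$, because the same is true of $S$.
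\item If $X\cap S=\emptyset$, then $X$ must overlap $S\cup T$. So $X$ meets $T$ and $X\not\subseteq T$. Also $T\not\subseteq X$, because $T$ meets $S$.
\end{itemize}
The set $S$ itself overlaps $T$, but it overlaps neither $S\cap T$ nor $S\cup T$. Thus each of these two tight sets overlaps fewer members of $\cL$ than $T$ does. By the choice of $T$, we have $\ell_h(S\cap T)=\ell_h(S\cup T)=0$. Now \eqref{eq:modular} gives $\ell_h(T)=0$, a contradiction.
\end{proof}

A laminar family on $n$ points has at most $n-1$ members of size at least $2$. This is not enough for us, since vertices of demand $1$ cannot be perturbed. The key step is that these vertices do not contribute to the count.

\begin{lemma}\label{lem:count}
Let $z$ be an admissible demand to which neither reduction of Lemma~\ref{lem:reduce} applies. Suppose that $R=\{v:z(v)<1\}$ is nonempty. Then every laminar family $\cL$ of tight sets has at most $|R|-1$ members of size at least $2$.
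\end{lemma}

\begin{proof}
We may assume that $\cL$ contains all singletons. Let $U=V(G)\setminus R$. Since neither reduction applies, $U$ is independent and $0<z(v)<1$ for all $v\in R$. In particular,
\begin{equation}\label{eq:half}
\text{every edge with an end in $U$ has load strictly between $\tfrac12$ and $1$.}
\end{equation}
Call a member of $\cL$ \emph{fixed} if it is a singleton $\{u\}$ with $u\in U$, and \emph{free} otherwise.

Let $S\in\cL$ with $|S|\ge2$. Its \emph{children} are the maximal members of $\cL$ properly contained in $S$. They partition $S$ into $k\ge2$ tight sets. The edges joining different children therefore have total load
\[
(|S|-1)-(|S|-k)=k-1.
\]

We claim that $S$ has at least two free children. Let $j$ be the number of fixed children; we may assume $j\ge1$. If $\{u\}$ is a fixed child, then the edges from $u$ to $S\setminus\{u\}$ have total load
\[
\ell_z(S)-\ell_z(S\setminus\{u\})\ge(|S|-1)-(|S|-2)=1.
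\]
By the upper bound in \eqref{eq:half}, there are at least two such edges. By the lower bound in \eqref{eq:half}, their total load is then strictly greater than $1$. All these edges join different children. Since $U$ is independent, no edge is counted for two fixed children. Hence $k-1>j$, that is, $k-j\ge2$, as claimed.

We now show, by induction on $|S|$, that a free member $S$ contains at most $|S\cap R|-1$ members of $\cL$ of size at least $2$. This is clear for a singleton of $R$. Otherwise, let $S_1,\dots,S_t$ be the free children of $S$. Since $t\ge2$, the number in question, including $S$ itself, is at most
\[
1+\sum_{i=1}^t\bigl(|S_i\cap R|-1\bigr)=|S\cap R|+1-t\le|S\cap R|-1.
\]
Finally, the maximal free members of $\cL$ are pairwise disjoint, and there is at least one because $R\ne\emptyset$. Summing over them proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a graph and let $z:V(G)\to[0,1]$ satisfy
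\[
\sum_{v\in S}d_S(v)\,z(v)\le2(|S|-1)\qquad\text{for every nonempty }S\subseteq V(G).
\]
Then there is a random acyclic set $F$ with $\Pr(v\in F)=z(v)$ for every vertex $v$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. If $G$ has no edge, then every set is acyclic and the statement is clear. Assume that $G$ has an edge. Since the realizable demands form a convex set, it suffices to treat an extreme point $z$ of $Q(G)$. If one of the reductions of Lemma~\ref{lem:reduce} applies, we are done by induction.

Suppose that neither applies. Then $z$ is positive everywhere. The set $R=\{v:z(v)<1\}$ contains an end of every edge, so it is nonempty. Let $\cL$ be a maximal laminar family of tight sets. Consider functions $h$ that vanish outside $R$, and impose the equations $\ell_h(S)=0$ for $S\in\cL$. The equations for singletons are trivial. By Lemma~\ref{lem:count}, at most $|R|-1$ homogeneous equations remain, in $|R|$ unknowns. So there is a nonzero solution $h$.

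By Lemma~\ref{lem:uncross}, $\ell_h(T)=0$ for every tight set $T$. Moreover, $h$ is supported on vertices whose demand lies strictly between $0$ and $1$. Therefore $z+\varepsilon h$ and $z-\varepsilon h$ both belong to $Q(G)$ for small $\varepsilon>0$. This contradicts the extremality of $z$.
\end{proof}

The constant demand $1/\gamma(G)$ is admissible by the definition of $\gamma(G)$. This gives the announced inequality.

\begin{theorem}\label{thm:uniform}
Every graph $G$ with at least one edge satisfies $a_f(G)\le\gamma(G)$.
\end{theorem}

\begin{corollary}\label{cor:trees}
Let $G$ have no isolated vertex. Let $T$ be a random spanning forest of $G$, with any distribution, and let $p(e)=\Pr(e\in T)$. Then some random acyclic set contains each vertex $v$ with probability $\min_{e\ni v}p(e)$.
\end{corollary}

\begin{proof}
Under this demand, each edge $e$ has load at most $p(e)$. So the load of a nonempty set $S$ is at most the expected number of edges of $T$ in $E(S)$, which is at most $|S|-1$.
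\end{proof}

\begin{remark}
If every edge of $G$ is doubled, then the acyclic sets become the independent sets of $G$. Thus Theorem~\ref{thm:main} also shows that a demand satisfying $\sum_{v\in S}d_S(v)z(v)\le|S|-1$ for all nonempty $S$ is realized by a random independent set. In particular, the fractional chromatic number satisfies $\chi_f(G)\le2\gamma(G)$.
\end{remark}

\section{Improving the upper bound for planar graphs of given girth}\label{sec:planar}

For planar graphs, admissibility follows from Euler's formula.

\begin{theorem}\label{thm:girth}
Every planar graph $G$ of girth at least $g\ge3$ satisfies $a_f(G)<\frac g{g-2}$.
\end{theorem}

\begin{proof}
We may assume that $G$ has an edge. Let $|S|\ge2$. If $G[S]$ is a forest, then $|E(S)|\le|S|-1$. Otherwise Euler's formula gives $|E(S)|\le\frac g{g-2}(|S|-2)$. Hence $\gamma(G)<\frac g{g-2}$, and Theorem~\ref{thm:uniform} applies.
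\end{proof}

For girth $5$, $6$ and $7$ the bounds are $\frac53$, $\frac32$ and $\frac75$. In the language of signed graphs, the theorem gives a single fractional coloring of weight less than $\frac g{g-2}$ which is balanced for every signature of $G$.

The next statement shows that a short cycle affects only the vertices on it. Let $g(v)$ be the length of a shortest cycle through $v$. If there is no such cycle, we read $1/g(v)$ as $0$.

\begin{theorem}\label{thm:local}
Every planar graph has a random acyclic set which contains each vertex $v$ with probability $1-\frac2{g(v)}$.
\end{theorem}

\begin{proof}
Let $z(v)=1-\frac2{g(v)}$. By Theorem~\ref{thm:main}, it suffices to show that $z$ is admissible. Suppose not, and let $S$ be a minimal nonempty set with $\ell_z(S)>|S|-1$. Then $|S|\ge2$. If $S$ had a partition into nonempty sets $S_1$ and $S_2$ joined by at most one edge, we would get
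\[
\ell_z(S)\le\ell_z(S_1)+\ell_z(S_2)+1\le|S|-1.
\]
So $G[S]$ is $2$-edge-connected.

Draw $G[S]$ in the plane, let $f$ be its number of faces, and choose a cycle in the boundary of each face. Each edge lies in at most two of the chosen cycles, counted with multiplicity. The load of an edge $uv$ is $1-x(uv)$, where $x(uv)=\frac1{g(u)}+\frac1{g(v)}$. Every edge of a cycle $C$ has $x\ge\frac2{|C|}$, so the sum of $x$ over $C$ is at least $2$. Summing over the chosen cycles gives $\sum_{e\in E(S)}x(e)\ge f$. By Euler's formula,
\[
\ell_z(S)\le|E(S)|-f=|S|-2,
\]
a contradiction.
\end{proof}

\section{Bounds in terms of degrees}\label{sec:degrees}

Alon, Kahn and Seymour \cite{AKS87} proved that a simple graph without isolated vertices has an acyclic set of order at least $\sum_v\frac2{d(v)+1}$. The fractional form of this bound is a special case of Theorem~\ref{thm:main}. Its counterpart for independent sets is the local fractional greedy bound of \cite{KP24}.

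\begin{corollary}\label{cor:AKS}
In a simple graph without isolated vertices, the demand $z(v)=\frac2{d(v)+1}$ is realizable.
\end{corollary}

\begin{proof}
Since $d_S(v)\le d(v)$ and $d_S(v)\le|S|-1$, we have
\[
\ell_z(S)=\sum_{v\in S}\frac{d_S(v)}{d(v)+1}\le\sum_{v\in S}\frac{d_S(v)}{d_S(v)+1}\le|S|\cdot\frac{|S|-1}{|S|}=|S|-1.\qedhere
\]
\end{proof}

A \emph{feedback vertex set} is the complement of an acyclic set. Chudak, Goemans, Hochbaum and Williamson \cite{CGHW98} relaxed the problem of finding one of minimum weight to a linear program. Its variables $y(v)\ge0$ are subject to
\begin{equation}\label{eq:LP}
\sum_{v\in S}\bigl(d_S(v)-1\bigr)y(v)\ge|E(S)|-|S|+1\qquad\text{whenever }E(S)\ne\emptyset.
\end{equation}
They showed that its integrality gap is at most $2$. Theorem~\ref{thm:main} rounds a solution with a smaller loss at every vertex.

\begin{theorem}\label{thm:LP}
Let $G$ have no isolated vertex, and let $y\ge0$ satisfy \eqref{eq:LP}. Then some random feedback vertex set contains each vertex $v$ with probability at most $\bigl(2-\frac2{d(v)}\bigr)y(v)$. For every $\Delta\ge2$, the integrality gap of \eqref{eq:LP} on graphs of maximum degree at most $\Delta$ is exactly $2-\frac2\Delta$.
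\end{theorem}

\begin{proof}
Put $y'(v)=\bigl(2-\frac2{d(v)}\bigr)y(v)$ and $X=\{v:y'(v)\ge1\}$. We claim that $z=1-y'$ is admissible on $G-X$. Otherwise let $S$ be a minimal violating set. As in the proof of Theorem~\ref{thm:local}, the graph $G[S]$ is connected and has at least two vertices, so \eqref{eq:LP} applies to $S$. For $v\in S$ we have
\[
\tfrac12d_S(v)\,y'(v)=\Bigl(d_S(v)-\frac{d_S(v)}{d(v)}\Bigr)y(v)\ge\bigl(d_S(v)-1\bigr)y(v).
\]
Therefore
\[
\ell_z(S)=|E(S)|-\frac12\sum_{v\in S}d_S(v)\,y'(v)\le|S|-1,
\]
a contradiction. By Theorem~\ref{thm:main}, a random acyclic set $F$ of $G-X$ realizes $z$. Its complement in $V(G)$ is the required feedback vertex set. Taking expected weights, and discarding any isolated vertices, shows that the gap is at most $2-\frac2\Delta$.

For the lower bound, take $K_{\Delta+1}$ with unit weights and $y\equiv\frac\Delta{2(\Delta+1)}$. For a set of $s\ge2$ vertices, \eqref{eq:LP} reads
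\[
s(s-2)\frac\Delta{2(\Delta+1)}\ge\frac{(s-1)(s-2)}2,
\]
which holds because $s\le\Delta+1$. This solution has weight $\frac\Delta2$, whereas every feedback vertex set has at least $\Delta-1$ vertices.
\end{proof}

\section{Exact value of $a_f$ for some examples}\label{sec:examples}

The sufficient condition of Theorem~\ref{thm:main} is also necessary at both ends of the range of densities.

\begin{proposition}
On a complete graph or a cycle, a demand is realizable if and only if it is admissible. In particular, for $n\ge3$,
\[
a_f(K_n)=\gamma(K_n)=\frac n2\qquad\text{and}\qquad a_f(C_n)=\gamma(C_n)=\frac n{n-1}.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, we only need to show that a realizable demand $z$ is admissible. An acyclic set of $K_n$ has at most two vertices, so $\sum_vz(v)\le2$. Hence $\ell_z(S)=\frac{|S|-1}2\sum_{v\in S}z(v)\le|S|-1$. An acyclic set of $C_n$ has at most $n-1$ vertices, so $\ell_z(V(C_n))=\sum_vz(v)\le n-1$. Any other nonempty set $S$ spans at most $|S|-1$ edges of the cycle.
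\end{proof}

Finally, we compare Theorem~\ref{thm:girth} with a lower bound. For $k,m\ge2$, let $\Theta_{k,m}$ consist of two vertices $u$ and $v$ joined by $m$ internally disjoint paths of length $k$. This graph is planar and has girth $2k$.

\begin{proposition}\label{prop:theta}
We have $a_f(\Theta_{k,m})=1+\dfrac{m-1}{km-1}$.
\end{proposition}

\begin{proof}
A set is a feedback vertex set of $\Theta_{k,m}$ exactly when it contains $u$, contains $v$, or meets the interiors of at least $m-1$ of the paths. There are $m(k-1)$ interior vertices. So if a random feedback vertex set contains each vertex with probability at most $\delta$, then
\[
1\le2\delta+\frac{m(k-1)}{m-1}\,\delta,\qquad\text{that is,}\qquad\delta\ge\delta_0:=\frac{m-1}{(k+1)m-2}.
\]
Conversely, take $\{u\}$ with probability $\delta_0$ and $\{v\}$ with probability $\delta_0$. With the remaining probability, choose $m-1$ of the paths uniformly at random and take a uniformly random interior vertex of each. Every interior vertex is then taken with probability $(1-2\delta_0)\frac{m-1}{m(k-1)}=\delta_0$. Hence $a_f(\Theta_{k,m})=1/(1-\delta_0)$, which is the stated value.
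\end{proof}

Let $a_f(\cP_g)$ be the supremum of $a_f$ over the planar graphs of girth at least $g$. Taking $k=\lceil g/2\rceil$ and letting $m$ grow, we obtain the following from Proposition~\ref{prop:theta} and Theorem~\ref{thm:girth}.

\begin{corollary}\label{cor:range}
For every $g\ge3$,
\[
1+\frac1{\lceil g/2\rceil}\ \le\ a_f(\cP_g)\ \le\ 1+\frac1{g/2-1}.
\]
\end{corollary}

\begin{remark}
By the theorem of \cite{CLW26} quoted in the introduction, a planar graph of girth at least $g\ge4$ has at most $1+\frac1{g-3}$ times as many vertices as its largest acyclic set. For every $g\ge8$, this factor is smaller than the lower bound of Corollary~\ref{cor:range}. As $g$ grows, the weighted problem thus requires deleting asymptotically at least twice as large a fraction as the unweighted one.
\end{remark}

\end{document}
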